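\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{shuffle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\harub}{\mathbin{\underline{\ast}}}
\newcommand{\shaub}{\mathbin{\underline{\shuffle}}}
\newcommand{\zc}{\zeta_{\mathrm{cyc}}}
\newcommand{\Zc}{Z_{\mathrm{cyc}}}

\begin{document}

\title{The cyclic integral-series identity by a change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the `integral$=$series' identity of Hirose-Murahara-Murakami for cyclic multiple zeta values.
One change of variables carries the integral to the unit cube, where the binomial series identifies it with the sum.
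The identity of ribbon type, on which the original proof depends, becomes a corollary.
\end{abstract}

\maketitle

\section{Introduction}

An index $(k_{1},\dots,k_{r})\in\mathbb{Z}_{\geq1}^{r}$ whose last entry is at least $2$ is called admissible, and its multiple zeta value (MZV) is
\[
\zeta(k_{1},\dots,k_{r}):=\sum_{0<n_{1}<\cdots<n_{r}}\frac{1}{n_{1}^{k_{1}}\cdots n_{r}^{k_{r}}}.
\]

In \cite{HMM}, Hirose-Murahara-Murakami introduced a variant in which the summation variables are arranged on a circle.
Consider a list $\Bbbk=[\Bbbk_{1},\dots,\Bbbk_{s}]$ of nonempty indices $\Bbbk_{i}=(k_{i,1},\dots,k_{i,r_{i}})$.
It is an admissible cyclic index if at least one $\Bbbk_{i}$ is admissible and every non-admissible $\Bbbk_{i}$ equals $(1)$.
Its cyclic multiple zeta value (CMZV) is then
\begin{equation}\label{eq:series}
\zc(\Bbbk):=\sum_{(n_{i,j})\in S}\prod_{i=1}^{s}\prod_{j=1}^{r_{i}}\frac{1}{n_{i,j}^{k_{i,j}}},
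\end{equation}
where $S$ consists of the tuples of positive integers satisfying
\[
n_{1,1}<\cdots<n_{1,r_{1}}\geq n_{2,1}<\cdots<n_{2,r_{2}}\geq\cdots\geq n_{s,1}<\cdots<n_{s,r_{s}}\geq n_{1,1}.
\]
The purpose of this paper is to give a simple proof of their main theorem.

\begin{thm}[Cyclic integral-series identity, {\cite[Theorem 1]{HMM}}]\label{thm:main}
For an admissible cyclic index $\Bbbk$, write $k_{i}:=k_{i,1}+\cdots+k_{i,r_{i}}$.
The series \eqref{eq:series} converges, and
\begin{equation}\label{eq:integral}
\zc(\Bbbk)=\int_{D}\prod_{i=1}^{s}\prod_{j=1}^{k_{i}}a_{i,j}\,dt_{i,j}.
\end{equation}
Here
\[
a_{i,j}:=\begin{cases}
\frac{1}{1-t_{i,j}} & j=1+k_{i,1}+\cdots+k_{i,h}\text{ for some }0\leq h<r_{i},\\
\frac{1}{t_{i,j}} & \text{otherwise},
\end{cases}
\]
and $D$ is the subset of $(0,1)^{k_{1}+\cdots+k_{s}}$ on which
\[
t_{1,1}<\cdots<t_{1,k_{1}}>t_{2,1}<\cdots<t_{2,k_{2}}>\cdots>t_{s,1}<\cdots<t_{s,k_{s}}>t_{1,1}.
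\]
\end{thm}

Without the last inequality, the integral can be computed one variable at a time from left to right, as in Yamamoto \cite{Yamamoto} and Kaneko-Yamamoto \cite{KY}.
On a circle there is no variable to start from, and the two earlier proofs known to us both pass through another identity.
The proof in \cite{HMM} quotes the integral expression of ribbon type Schur MZVs due to Nakasuji-Phuksuwan-Yamasaki \cite{NPY}.
It splits a ribbon into two cycles and cancels one of them by induction on $s$, starting from the integral expression of MZVs.
Fan-Lin-Yu \cite{FLY} obtain the theorem within a more general result on cyclic Schur MZVs.
They prove a discrete version by showing that two products of transfer matrices are similar, and then pass to the limit with error estimates.

Our proof transforms the series into the integral directly.
It needs no auxiliary zeta values, no induction on $s$ and no discretization, and it quotes no result on MZVs.
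All terms are nonnegative and nothing is cancelled, so the equality is proved before convergence is known.

The ingredients have the following antecedents.
The cyclic substitution in Lemma \ref{lem:change}, with its two-term Jacobian and its inversion by a fixed point, is analogous to Calabi's trigonometric substitution (see \cite{BCK} and \cite[Lemmas 1 and 2]{Elkies}).
Ratios of the forms $t/t'$ and $(1-t)/(1-t')$ were used as variables, through their logarithms, in Zagier's proof of the sum formula and its extension by Ohno \cite{Ohno}.
Lemma \ref{lem:diagonal} is an elementary case of the fixed point trace formula of Atiyah-Bott and Ruelle (see \cite{Ruelle}), and cyclic integrals or sums are viewed as traces in \cite{Elkies,FLY}.
The one-variable integrals \eqref{eq:one} are rescaled forms of the steps used in \cite{Yamamoto,KY}.

Section \ref{sec:proof} contains the whole proof of Theorem \ref{thm:main}.
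In Section \ref{sec:applications}, we deduce the identity of ribbon type and recall how the other two main theorems of \cite{HMM} are obtained.

\section{Proof of cyclic integral-series identity}\label{sec:proof}

\subsection{Change of variables}

Put $k:=k_{1}+\cdots+k_{s}$.
We rename the $t_{i,j}$ and the $a_{i,j}$, in lexicographic order, as $t_{1},\dots,t_{k}$ and $a_{1},\dots,a_{k}$.
Listing each $n_{i,j}$ exactly $k_{i,j}$ times, we likewise get a sequence $n_{1},\dots,n_{k}$, and the summand of \eqref{eq:series} becomes $1/(n_{1}\cdots n_{k})$.
Put $t_{0}:=t_{k}$ and $n_{0}:=n_{k}$.

We say that $l\in\{1,\dots,k\}$ is of type I if $t_{l}$ is one of $t_{1,1},\dots,t_{s,1}$.
Any other $l$ is of type II if $a_{l}=1/(1-t_{l})$, and of type III if $a_{l}=1/t_{l}$.
Each of $S$ and $D$ is defined by one condition for each $l$, as in the table below.
The last two columns define functions $\phi_{l}$ and $w_{l}$, where $x_{1},\dots,x_{k}\in(0,1)$ are new variables.
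\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc|cc}
\text{type of }l & S & D & a_{l} & \phi_{l}(t) & w_{l}(t)\\ \hline
\text{I} & n_{l-1}\geq n_{l} & t_{l-1}>t_{l} & 1/(1-t_{l}) & 1-x_{l}+x_{l}t & 1\\
\text{II} & n_{l-1}<n_{l} & t_{l-1}<t_{l} & 1/(1-t_{l}) & x_{l}t & t/(1-t)\\
\text{III} & n_{l-1}=n_{l} & t_{l-1}<t_{l} & 1/t_{l} & x_{l}t & 1
\end{array}
\]
For $0\leq l\leq k$, put $\psi_{l}:=\phi_{l+1}\circ\cdots\circ\phi_{k}$, where $\psi_{k}(t)=t$.
The map $\psi_{0}$ is affine with slope $X:=x_{1}\cdots x_{k}<1$.

\begin{lem}\label{lem:change}
The equations
\begin{equation}\label{eq:change}
t_{l-1}=\phi_{l}(t_{l})\qquad(1\leq l\leq k)
\end{equation}
define a diffeomorphism $(t_{l})\mapsto(x_{l})$ from $D$ onto $(0,1)^{k}$, and
\[
\int_{D}\prod_{l=1}^{k}a_{l}\,dt_{l}=\int_{(0,1)^{k}}\frac{w_{1}(t_{1})\cdots w_{k}(t_{k})}{1-X}\,dx_{1}\cdots dx_{k}.
\]
\end{lem}

\begin{proof}
The equations say that $x_{l}=(1-t_{l-1})/(1-t_{l})$ for type I and $x_{l}=t_{l-1}/t_{l}$ otherwise.
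Hence they define a smooth map $D\to(0,1)^{k}$.

Conversely, fix $(x_{l})\in(0,1)^{k}$.
Then \eqref{eq:change} has exactly one real solution: $t_{k}$ is the fixed point of $\psi_{0}$, and $t_{l}=\psi_{l}(t_{k})$.
Each $\phi_{l}$ maps $(0,1)$ into itself, fixes one endpoint and moves the other into $(0,1)$.
The endpoint which moves is $0$ for type I and $1$ otherwise.
Both cases occur since $1\leq s<k$, so $\psi_{0}(0)>0$ and $\psi_{0}(1)<1$.
Thus $t_{k}$, and with it every $t_{l}$, lies in $(0,1)$.
The inequalities $x_{l}<1$ are then those defining $D$, so the map is bijective.

Differentiating \eqref{eq:change}, we get
\[
b_{l}\,dx_{l}=dt_{l-1}-x_{l}\,dt_{l},
\]
where $b_{l}:=t_{l}-1$ for type I and $b_{l}:=t_{l}$ otherwise.
In the basis $dt_{0},\dots,dt_{k-1}$, the $k$ forms on the right have determinant $1-X$, as only the identity and one $k$-cycle contribute.
So the Jacobian of $(t_{l})\mapsto(x_{l})$ has absolute value $(1-X)/|b_{1}\cdots b_{k}|\neq0$.
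Since $w_{l}(t_{l})/|b_{l}|=a_{l}$ for all three types, the lemma follows.
\end{proof}

\begin{example}
For $\Bbbk=[(2),(1)]$, the types are I, III, I and the substitution is
\[
x_{1}=\frac{1-t_{3}}{1-t_{1}},\qquad x_{2}=\frac{t_{1}}{t_{2}},\qquad x_{3}=\frac{1-t_{2}}{1-t_{3}}.
\]
Lemma \ref{lem:change} reads
\[
\int_{0<t_{1}<t_{3}<t_{2}<1}\frac{dt_{1}}{1-t_{1}}\frac{dt_{3}}{1-t_{3}}\frac{dt_{2}}{t_{2}}
=\int_{(0,1)^{3}}\frac{dx_{1}dx_{2}dx_{3}}{1-x_{1}x_{2}x_{3}},
\]
which is Euler's relation $\zeta(1,2)=\zeta(3)$.
\end{example}

\subsection{Proof of Theorem \ref{thm:main}}

We write $[t^{n}]f$ for the coefficient of $t^{n}$ in a power series $f$.
All summands and integrands below are nonnegative, so sums and integrals may be taken in any order.

\begin{lem}\label{lem:diagonal}
Let $W(t)$ be a power series with nonnegative coefficients.
Let $\psi(t)=Xt+Y$ with $0<X<1$ and $Y>0$, and let $p=Y/(1-X)$ be its fixed point.
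Then
\[
\sum_{n\geq0}[t^{n}]\bigl(W(t)\psi(t)^{n}\bigr)=\frac{W(p)}{1-X}.
\]
\end{lem}

\begin{proof}
It suffices to treat $W(t)=t^{d}$, for which the claim is the binomial series
\[
\sum_{n\geq d}\binom{n}{d}X^{n-d}Y^{d}=\frac{Y^{d}}{(1-X)^{d+1}}.\qedhere
\]
\end{proof}

For $m,n\geq1$, we define $c_{l}(m,n)$ by the expansion
\begin{equation}\label{eq:c}
w_{l}(t)\phi_{l}(t)^{m-1}=\sum_{n\geq1}c_{l}(m,n)\,t^{n-1}\qquad(0\leq t<1).
\end{equation}
It is a nonnegative function of $x_{l}$ alone. We have
\begin{equation}\label{eq:one}
m\int_{0}^{1}w_{l}(t)\phi_{l}(t)^{m-1}\,dx_{l}=
\begin{cases}
(1-t^{m})/(1-t)=\sum_{1\leq n\leq m}t^{n-1} & \text{for type I},\\
t^{m}/(1-t)=\sum_{n>m}t^{n-1} & \text{for type II},\\
t^{m-1} & \text{for type III}.
\end{cases}
\end{equation}
Thus $\int_{0}^{1}c_{l}(n_{l-1},n_{l})\,dx_{l}$ equals $1/n_{l-1}$ if the $l$-th condition defining $S$ holds, and $0$ if it fails.
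Therefore
\begin{equation}\label{eq:cube}
\zc(\Bbbk)=\int_{(0,1)^{k}}\sum_{n_{1},\dots,n_{k}\geq1}\prod_{l=1}^{k}c_{l}(n_{l-1},n_{l})\,dx_{1}\cdots dx_{k}.
\end{equation}

To evaluate the integrand, fix $(x_{l})\in(0,1)^{k}$ and let $(t_{l})\in D$ be the corresponding point.
Put $W(t):=\prod_{l=1}^{k}w_{l}(\psi_{l}(t))$.
For $0\leq t<1$, all $\psi_{l}(t)$ lie in $[0,1)$.
Hence we may use \eqref{eq:c} to sum over $n_{k},n_{k-1},\dots,n_{1}$ in turn, which gives
\[
\sum_{n_{1},\dots,n_{k}\geq1}c_{1}(m,n_{1})c_{2}(n_{1},n_{2})\cdots c_{k}(n_{k-1},n_{k})\,t^{n_{k}-1}=W(t)\psi_{0}(t)^{m-1}.
\]
The case $m=1$ shows that $W$ is given on $[0,1)$ by a power series with nonnegative coefficients.
Now take the coefficient of $t^{m-1}$, which imposes $n_{k}=m$, and sum over $m\geq1$.
Since the fixed point of $\psi_{0}$ is $t_{k}$, Lemma \ref{lem:diagonal} gives
\begin{equation}\label{eq:integrand}
\sum_{n_{1},\dots,n_{k}\geq1}\prod_{l=1}^{k}c_{l}(n_{l-1},n_{l})=\frac{W(t_{k})}{1-X}=\frac{w_{1}(t_{1})\cdots w_{k}(t_{k})}{1-X}.
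\end{equation}
From \eqref{eq:cube}, \eqref{eq:integrand} and Lemma \ref{lem:change}, we obtain \eqref{eq:integral}.

Finally, we check that the common value is finite.
The largest entry $N$ of a tuple in $S$ is $n_{i,r_{i}}$ for some $i$.
If $\Bbbk_{i}=(1)$, then also $n_{i-1,r_{i-1}}=N$, where $i-1$ is read modulo $s$.
Going back in this way, we can choose $i$ so that $k_{i,r_{i}}\geq2$.
Hence
\[
\zc(\Bbbk)\leq s\sum_{N\geq1}\frac{(1+\log N)^{r_{1}+\cdots+r_{s}-1}}{N^{2}}<\infty.
\]
This completes the proof of Theorem \ref{thm:main}.\qed

\section{Applications of Theorem \ref{thm:main}}\label{sec:applications}

\subsection{Proof of integral-series identity of ribbon type}

The identity of \cite[Section 6.1]{NPY}, in the form quoted in \cite{HMM}, now follows by using the decomposition of \cite[Section 2.2]{HMM} in the opposite direction.
Define $S'$ and $D'$ like $S$ and $D$, but without the last inequalities $n_{s,r_{s}}\geq n_{1,1}$ and $t_{s,k_{s}}>t_{1,1}$.

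\begin{cor}
If $\Bbbk$ is an admissible cyclic index and $\Bbbk_{1}\neq(1)$, then
\[
\sum_{(n_{i,j})\in S'}\prod_{i=1}^{s}\prod_{j=1}^{r_{i}}\frac{1}{n_{i,j}^{k_{i,j}}}=\int_{D'}\prod_{i=1}^{s}\prod_{j=1}^{k_{i}}a_{i,j}\,dt_{i,j}.
\]
\end{cor}

\begin{proof}
For $s=1$, we have $S'=S$ and $D'=D$.
For $s\geq2$, split $S'$ and $D'$ according to whether the omitted inequality holds, ignoring the null set $t_{s,k_{s}}=t_{1,1}$.
By Theorem \ref{thm:main}, both sides equal
\[
\zc(\Bbbk)+\zc([\Bbbk_{s}\Bbbk_{1},\Bbbk_{2},\dots,\Bbbk_{s-1}]),
\]
where the concatenation $\Bbbk_{s}\Bbbk_{1}$ is admissible because $\Bbbk_{1}$ is.
\end{proof}

\subsection{Proof of linear relations among CMZVs}

For completeness, we record the two remaining main theorems of \cite{HMM}.
The argument is a condensed form of the one given there, and we claim no novelty for it.

In $\mathbb{Q}\langle x,y\rangle$, put $z_{m}:=yx^{m-1}$ and $u_{i}:=z_{k_{i,1}}\cdots z_{k_{i,r_{i}}}$.
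Write $\Zc(u_{1}\otimes\cdots\otimes u_{s}):=\zc(\Bbbk)$ and extend linearly.
Let $y\shaub u_{i}$ be the sum over all ways of inserting $y$ between two adjacent letters of $u_{i}$.
Let $z_{m}\harub u_{i}$ be the sum over all ways of either inserting $z_{m}$ between two adjacent factors $z_{k_{i,j}}$, $z_{k_{i,j+1}}$ or replacing one factor $z_{k_{i,j}}$ by $z_{k_{i,j}+m}$.

\begin{cor}[{\cite[Theorems 2 and 3]{HMM}}]
For an admissible cyclic index $\Bbbk$ and $m\geq1$, we have
\begin{align*}
\sum_{i=1}^{s}\Zc(u_{1}\otimes\cdots\otimes(y\shaub u_{i})\otimes\cdots\otimes u_{s})
&=\sum_{i=1}^{s}\Zc(u_{1}\otimes\cdots\otimes u_{i}\otimes y\otimes u_{i+1}\otimes\cdots\otimes u_{s}),\\
\sum_{i=1}^{s}\Zc(u_{1}\otimes\cdots\otimes(z_{m}\harub u_{i})\otimes\cdots\otimes u_{s})
&=\sum_{i=1}^{s}\Zc(u_{1}\otimes\cdots\otimes u_{i}\otimes z_{m}\otimes u_{i+1}\otimes\cdots\otimes u_{s}).
\end{align*}
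\end{cor}

\begin{proof}
Put $L(t):=-\log(1-t)$ and $H(n):=\sum_{1\leq q\leq n}q^{-m}$, and set $t_{s+1,1}:=t_{1,1}$, $n_{s+1,1}:=n_{1,1}$.
In the first identity, apply Theorem \ref{thm:main} and integrate out the inserted variable.
The $i$-th terms on the left and on the right become the integral \eqref{eq:integral} with the extra factors
\[
L(t_{i,k_{i}})-L(t_{i,1})\quad\text{and}\quad L(t_{i,k_{i}})-L(t_{i+1,1}),
\]
respectively.
In the second identity, the $i$-th terms are the series \eqref{eq:series} with the extra factors
\[
H(n_{i,r_{i}})-H(n_{i,1}-1)\quad\text{and}\quad H(n_{i,r_{i}})-H(n_{i+1,1}-1).
\]
In each case the two factors have the same sum over $i$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BCK}
F. Beukers, E. Calabi and J. A. C. Kolk,
\emph{Sums of generalized harmonic series and volumes},
Nieuw Arch. Wisk. (4) \textbf{11} (1993), 217--224.

\bibitem{Elkies}
N. D. Elkies,
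\emph{On the sums $\sum_{k=-\infty}^{\infty}(4k+1)^{-n}$},
Amer. Math. Monthly \textbf{110} (2003), 561--573.

\bibitem{FLY}
K.-Y. Fan, H.-Y. Lin and J. Yu,
\emph{A cyclic analogue of Schur multiple zeta values},
arXiv:2611.30000.

\bibitem{HMM}
M. Hirose, H. Murahara and T. Murakami,
\emph{A cyclic analogue of multiple zeta values},
arXiv:1806.10888.

\bibitem{KY}
M. Kaneko and S. Yamamoto,
\emph{A new integral-series identity of multiple zeta values and regularizations},
Selecta Math. (N.S.) \textbf{24} (2018), 2499--2521.

\bibitem{NPY}
M. Nakasuji, O. Phuksuwan and Y. Yamasaki,
\emph{On Schur multiple zeta functions: A combinatoric generalization of multiple zeta functions},
Adv. Math. \textbf{333} (2018), 570--619.

\bibitem{Ohno}
Y. Ohno,
\emph{A generalization of the duality and sum formulas on the multiple zeta values},
J. Number Theory \textbf{74} (1999), 39--43.

\bibitem{Ruelle}
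D. Ruelle,
\emph{Zeta-functions for expanding maps and Anosov flows},
Invent. Math. \textbf{34} (1976), 231--242.

\bibitem{Yamamoto}
S. Yamamoto,
\emph{Multiple zeta-star values and multiple integrals},
arXiv:1405.6499.

\end{thebibliography}

\end{document}
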